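\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\dist}{dist}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\sw}{\sigma_{\mathrm w}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Lifting spectra from Calkin algebras]{West's decomposition and the lifting of spectra from Calkin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex Banach space and let $\Cal(X)=\LL(X)/\KK(X)$ be its Calkin algebra. West proved in 1966 that, on Hilbert space, every quasinilpotent element of $\Cal(X)$ has a quasinilpotent lift. Equivalently, every Riesz operator is the sum of a compact operator and a quasinilpotent one. We prove that the same holds whenever $X$ or $X^*$ has no finite cotype, and that the compact summand can be taken of norm at most $48$ times the spectral radius. Together with the known $K$-convex case, this solves West's problem for all Banach lattices, all $C^*$-algebras and all $\mathscr L_p$-spaces. Combined with the recent solution of the cotype--cotype conjecture, it solves the problem for every Banach space with the approximation property. On $\mathscr L_1$- and $\mathscr L_\infty$-spaces, which include all Bourgain--Delbaen spaces, we prove more: every operator has a compact perturbation whose spectrum is its Weyl spectrum.
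\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an infinite-dimensional complex Banach space, $\LL(X)$ its algebra of bounded operators, $\KK(X)$ the ideal of compact operators, and $\Cal(X)$ the quotient. There are two basic questions about the extension
\[0\longrightarrow\KK(X)\longrightarrow\LL(X)\longrightarrow\Cal(X)\longrightarrow0.\]
The first asks which algebras occur as the quotient. Since the work of Argyros and Haydon \cite{AH}, the Bourgain--Delbaen method \cite{BD} has produced all separable commutative unital $C^*$-algebras \cite{Mo}, the reflexive algebras of Motakis and Pelczar-Barwacz \cite{MP}, and all bounded inverse limits of finite-dimensional algebras \cite{LS}. Not every unital Banach algebra occurs \cite{AA}. The second question asks how much of the structure of the quotient can be lifted to $\LL(X)$. In the spaces of \cite{MP} everything lifts, because the construction provides a closed subalgebra complementary to $\KK(X)$. We construct no new Calkin algebras here. Our subject is the second question, for spaces that were not designed with it in mind.

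The classical test case is due to West. An operator is called a \emph{Riesz operator} if its image in $\Cal(X)$ is quasinilpotent. West \cite{We} proved in 1966 that a Riesz operator on Hilbert space is the sum of a compact operator and a quasinilpotent one. Whether such a \emph{West decomposition} exists on other Banach spaces became one of the standard problems about Calkin algebras (see \cite{CPY}). Stampfli \cite{St}, answering a question of Salinas, extended West's theorem to all Hilbert space operators: some compact perturbation of $T$ has the smallest conceivable spectrum, namely the \emph{Weyl spectrum}
\[\sw(T)=\{z\in\mathbb C:\ z-T\text{ is not Fredholm of index }0\}.\]
Davidson and Herrero \cite{DH} obtained such decompositions for a class of spaces containing $c_0$ and $\ell_p$, $1\le p<\infty$. Zhong \cite{Zh} obtained West decompositions on $K$-convex spaces, in particular on $L_p$ for $1<p<\infty$. We know of no earlier solution for $C[0,1]$ or $\ell_\infty$, or for general spaces with a basis.

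We fix some terminology. The spectrum and the spectral radius are denoted by $\sigma(T)$ and $r(T)$. An operator is \emph{approximable} if it is a norm limit of finite rank operators. A space has no finite cotype if and only if it contains the spaces $\ell_\infty^n$ uniformly \cite{MaP}. It is $K$-convex if and only if it does not contain the spaces $\ell_1^n$ uniformly \cite{Pi82}. Our main result is the following.

\begin{theorem}\label{main}
Assume that $X$ satisfies at least one of the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $X$ has no finite cotype.
\item $X^*$ has no finite cotype.
\item $X$ is $K$-convex.
\end{enumerate}
Then there is a constant $c_X$ such that every Riesz operator $T$ on $X$ can be written as $T=K+Q$, with $K$ approximable, $Q$ quasinilpotent, and $\|K\|\le c_X\,r(T)$. In cases (a) and (b) one can take $c_X=48$.
\end{theorem}

The existence of the decomposition in case (c) is Zhong's theorem. The point is that the three cases together leave almost nothing out. Case (a) covers all $\mathscr L_\infty$-spaces, all $C^*$-algebras, the disc algebra and $H^\infty$. Case (b) covers all $\mathscr L_1$-spaces and all preduals of von Neumann algebras. A Banach lattice that fails (a) and (b) has nontrivial type \cite[Section 1.f]{LT} and so satisfies (c). Hence every Banach lattice is covered.

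Spaces failing all three conditions do exist, by a construction of Pisier \cite{Pi83}, and we make no claim about them. The cotype--cotype conjecture predicted that they all fail the approximation property. This was recently proved in the preprint \cite{OAI}, in the following form.

\begin{theorem}[\cite{OAI}]\label{cc}
A nonzero real Banach space with the approximation property is $K$-convex if and only if both it and its dual have finite cotype.
\end{theorem}

The next corollary is the only result of this paper that depends on Theorem \ref{cc}.

\begin{corollary}\label{ap}
On a Banach space $X$ with the approximation property, every Riesz operator is the sum of a compact operator and a quasinilpotent one. More generally, every element of $\Cal(X)$ with finite spectrum has a lift with the same spectrum.
\end{corollary}

At the two ends of the $\mathscr L_p$ scale, Stampfli's theorem holds in full.

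\begin{theorem}\label{stampfli}
Let $X$ be an $\mathscr L_1$-space or an $\mathscr L_\infty$-space. There is a constant $c_X$ such that, for every $T\in\LL(X)$, some approximable operator $K$ satisfies
\[\sigma(T+K)=\sw(T)\qquad\text{and}\qquad\|K\|\le c_X\max_{z\in\sigma(T)}\dist(z,\sw(T)).\]
\end{theorem}

Theorem \ref{stampfli} applies to $C(K)$, $L_1$ and $\ell_\infty$. It also applies to every Bourgain--Delbaen $\mathscr L_\infty$-space, such as those of \cite{AH,Mo,MP}. Thus, however the Calkin algebra of such a space is prescribed, the Fredholm index is the only obstruction to lifting an element without enlarging its spectrum.

\section{Roadmap of the argument}

On Hilbert space, West puts the eigenvalues of $T$ on the diagonal of a triangular form and subtracts that diagonal. On a Banach space the corresponding projections may have arbitrarily large norms. Moving an eigenvalue directly may then be expensive, however small the eigenvalue is.

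The alternative is to absorb the eigenvalues into a long shift. If $A$ is a matrix with $r(A)<\rho$ and $S$ is a sufficiently long nilpotent shift of suitable multiplicity, then $A\oplus\rho S$ is arbitrarily close to a matrix with arbitrarily small spectral radius. Creating the shift costs a multiple of $\rho$. The coupling between $A$ and the shift is as weak as we like, so the norm of the spectral projection does not enter the estimate. This idea comes from Herrero's work on limits of nilpotent operators \cite{He}, and absorption arguments of this kind underlie \cite{DH} and \cite{Zh}. Section \ref{finite} gives a short proof of the version that we need.

The shift has to be placed on a well-complemented copy of $\ell_p^n$ on which $T$ is almost diagonal. We call a supply of such copies a \emph{reservoir}. Section \ref{criterion} shows that an operator with a reservoir has a compact perturbation whose spectrum is the Weyl spectrum. In Section \ref{deduction} we deduce the main results, assuming three propositions on the existence of reservoirs. These are proved in Part 2.

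In a $K$-convex space, every subspace on which $T$ is small contains well-complemented Euclidean subspaces. Nothing like this is true in $C[0,1]$, where such a subspace could be Hilbertian and badly complemented throughout. We therefore reverse the order of choices. We start from a copy of $\ell_\infty^n$, on which $T$ need not be small, and apply powers of $T$ to it. Since $T$ is a Riesz operator, some step of this orbit shrinks it by an arbitrarily large factor. James's blocking argument \cite{Ja}, applied just before that step, gives a new copy of $\ell_\infty^n$ on which $T$ is small. This copy is well complemented by the Hahn--Banach theorem.

\section{Open problems and further directions}

For a general operator our criterion needs shifts at many boundary points of $\sw(T)$ at once, with a norm bound independent of the number of points. In $\mathscr L_1$-spaces disjointness provides this bound. We do not see a substitute in general.

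\begin{problem}
Does every operator $T$ on a space with a basis have a compact perturbation with spectrum $\sw(T)$?
\end{problem}

Our method lifts spectra, but it does not lift polynomial identities.

\begin{problem}
Suppose that $X$ has a basis and that $\Cal(X)$ is finite-dimensional. Is $\KK(X)$ complemented in $\LL(X)$ by a subalgebra, as it is for the spaces of \cite{MP}?
\end{problem}

\part{A framework for lifting spectra}

\section{Absorbing eigenvalues in finite dimensions}\label{finite}

Direct sums of spaces $\ell_p^m$ are always given the $\ell_p$-norm.

\begin{lemma}\label{absorb}
Let $1\le p\le\infty$, let $A$ be an operator on $E=\ell_p^m$, and let $\rho>r(A)$ and $\delta,\eps>0$. There exist $L\in\mathbb N$ and an operator $B$ on $E\oplus E^L$ such that
\[r(B)<\delta\qquad\text{and}\qquad\|B-A\oplus\rho S\|\le\eps,\]
where $S(y_1,\dots,y_L)=(0,y_1,\dots,y_{L-1})$.
\end{lemma}

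\begin{proof}
Put $\beta=\eps/2$. Let $\mathcal W$ be the Banach algebra of power series $\sum_{k\ge0}H_kw^k$ with coefficients in $\LL(E)$ and norm $\sum_k\|H_k\|\rho^{-k}$. Because $r(A)<\rho$, the series $h=-\sum_{k\ge1}A^kw^k/k$ belongs to $\mathcal W$, and $e^h=I-wA$. Choose a partial sum $h_0$ of $h$, containing the first term, with
\[\|e^{h_0}-(I-wA)\|_{\mathcal W}\le\beta^2/\rho^2.\]
The function $e^{h_0}$ is entire, takes invertible values, and equals $I-wA+O(w^2)$. Therefore one of its Taylor polynomials,
\[M(w)=I-wA-\sum_{k=1}^Lw^{k+1}G_k,\]
is invertible for all $|w|\le1/\delta$. Its coefficients satisfy $\sum_k\|G_k\|\rho^{-k-1}\le\beta^2/\rho^2$. Define
\[B(x,y_1,\dots,y_L)=\Big(Ax+\frac1\beta\sum_{k=1}^L\rho^{1-k}G_ky_k,\ \beta x,\ \rho y_1,\dots,\rho y_{L-1}\Big).\]
Then $\|B-A\oplus\rho S\|\le\beta^{-1}\sum_k\rho^{1-k}\|G_k\|+\beta\le\eps$.

Suppose that $B(x,y)=z(x,y)$ with $|z|\ge\delta$, and put $w=1/z$. The last $L$ coordinates give $y_k=\beta\rho^{k-1}w^kx$. The first coordinate then gives $M(w)x=0$. Hence $x=0$ and $y=0$, so $r(B)<\delta$.
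\end{proof}

\section{Reservoirs and the lifting criterion}\label{criterion}

We use the following standard facts of Fredholm theory (see \cite{CPY,Ka}).

\begin{fact}\label{fredholm}
Let $T\in\LL(X)$.
\begin{enumerate}[label=(F\arabic*)]
\item The set $\sw(T)=\sw(T^*)$ is a nonempty compact subset of $\sigma(T)$ and is unchanged by compact perturbations. If $\mu\in\partial\sw(T)$, then $\mu-T$ is not semi-Fredholm. The operator $T$ is Riesz if and only if $\sw(T)=\{0\}$.
\item If a component of $\mathbb C\setminus\sw(T)$ meets the resolvent set of $T$, then the points of $\sigma(T)$ in that component are isolated and have finite rank spectral projections.
\item If $z\notin\sw(T)$, there are finite rank operators $F$ of arbitrarily small norm with $z\notin\sigma(T+F)$.
\item An open set containing $\sigma(T)$ contains the spectrum of every operator sufficiently close to $T$.
\end{enumerate}
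\end{fact}

\begin{definition}
Let $1\le p\le\infty$ and $C\ge1$. An operator $T\in\LL(X)$ has a \emph{right $(p,C)$-reservoir} if the following holds. For every $n$, every diagonal operator $D$ on $\ell_p^n$ with diagonal entries in $\partial\sw(T)$, and every $\eps>0$, there are $U:\ell_p^n\to X$ and $V:X\to\ell_p^n$ such that
\[VU=I,\qquad\|U\|\le1,\qquad\|V\|\le C,\qquad\|TU-UD\|\le\eps.\]
A \emph{left $(p,C)$-reservoir} is defined in the same way, with the last inequality replaced by $\|VT-DV\|\le\eps$.
\end{definition}

For a Riesz operator, $D$ is always $0$. The following criterion is the main result of this part.

\begin{theorem}\label{crit}
Assume that $T$ has a right or a left $(p,C)$-reservoir, and that $\dist(z,\sw(T))<\rho$ for all $z\in\sigma(T)$. Then there is an approximable operator $K$ with $\|K\|\le6C\rho$ and $\sigma(T+K)=\sw(T)$.
\end{theorem}

For the rest of this section we fix $T$ with such a reservoir and write
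\[\Sigma=\sw(T),\qquad d(z)=\dist(z,\Sigma),\qquad\Sigma_t=\{z:d(z)<t\}.\]
We first check that the reservoir can be moved away from any finite-dimensional data.

\begin{lemma}\label{avoid}
Let $D$ be as in the definition, and let $\mathcal R$ be a finite set of finite rank operators on $X$. There are $U_k:\ell_p^n\to X$ and $V_k:X\to\ell_p^n$ such that
\begin{enumerate}[label=(\roman*)]
\item $V_kU_k=I$, $\|U_k\|\le1$ and $\|V_k\|\le2C$;
\item $RU_k\to0$ and $V_kR\to0$ for all $R\in\mathcal R$;
\item $TU_k-U_kD\to0$ in the right case, and $V_kT-DV_k\to0$ in the left case.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the definition, with $\eps=1/k$, to the direct sum of $N$ copies of $D$. Let $U^{j}$ and $V^{j}$, $1\le j\le N$, be the components of the resulting operators, so that $V^iU^j=\delta_{ij}I$. The tuples $(RU^j,V^jR)_{R\in\mathcal R}$ lie in a bounded subset of a finite-dimensional space, and this subset does not depend on $N$. If $N$ is large, two of the tuples, with indices $i\ne j$, are within $1/k$ of each other. Put $U_k=\frac12(U^i-U^j)$ and $V_k=V^i-V^j$.
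\end{proof}

The next proposition is the inductive step. Its last assertion will prevent the limit of our perturbations from filling a hole of $\Sigma$.

\begin{proposition}\label{step}
Let $0<\delta<\rho$, and let $T_0$ be a finite rank perturbation of $T$ with $\sigma(T_0)\subset\Sigma_\rho$. There is a finite rank operator $F$ such that
\begin{enumerate}[label=(\roman*)]
\item $\sigma(T_0+F)\subset\Sigma_\delta$;
\item $\|F\|\le3C\rho$;
\item $\|(z-T_0)^{-1}F\|\le3C\rho/d(z)$ whenever $d(z)\ge\rho$.
\end{enumerate}
In the left case, (iii) holds with $F(z-T_0)^{-1}$ in place of $(z-T_0)^{-1}F$.
\end{proposition}

\begin{proof}
We treat the right case and list the changes for the left case at the end. The number
\[\Theta=\sup\{d(z)\|(z-T_0)^{-1}\|:d(z)\ge\rho\}\]
is finite and at least $1$. Fix $\eps>0$ with $2\eps\Theta<C\rho$.

\smallskip\noindent\textbf{Step 1: isolating the eigenvalues.}
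A component of $\mathbb C\setminus\Sigma$ that is not contained in $\Sigma_\delta$ contains a disc of radius $\delta$. Hence there are only finitely many such components. Apply (F3) successively at one point of each, using (F4) to keep what has been achieved. This gives a finite rank perturbation $T_1$ of $T_0$ such that $\|T_1-T_0\|\le\eps$, $\sigma(T_1)\subset\Sigma_\rho$, and the resolvent set of $T_1$ meets each of these components.

By (F2), the compact set $\Lambda=\sigma(T_1)\setminus\Sigma_\delta$ consists of finitely many isolated points of $\sigma(T_1)$, and its spectral projection $\Pi$ has finite rank. If $\Lambda$ is empty, take $F=T_1-T_0$. From now on assume that it is not.

\smallskip\noindent\textbf{Step 2: a finite-dimensional model.}
Choose an isomorphism $J:\ell_p^m\to\Pi X$ such that $A=J^{-1}T_1J$ is block diagonal, $A=\bigoplus_{\lambda\in\Lambda}A_\lambda$, with $\sigma(A_\lambda)=\{\lambda\}$. Put
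\[\eps'=\frac{\eps}{(\|J\|+1)(\|J^{-1}\Pi\|+2C)}.\]
For $\lambda\in\Lambda$, let $\mu_\lambda$ be a point of $\Sigma$ nearest to $\lambda$. Then $\mu_\lambda\in\partial\Sigma$ and $r(A_\lambda-\mu_\lambda)<\rho$. Apply Lemma \ref{absorb} to $A_\lambda-\mu_\lambda$ with tolerance $\eps'$, add $\mu_\lambda I$ to the result, and take the direct sum over $\lambda$. After reordering the coordinates, we obtain an integer $n$, a diagonal operator $D$ on $\ell_p^n$ with entries in $\partial\Sigma$, a contraction $S$ on $\ell_p^n$, and an operator $B$ on $\ell_p^m\oplus\ell_p^n$ with
\begin{equation}\label{model}
\sigma(B)\subset\Sigma_\delta,\qquad B=A\oplus(D+\rho S)+B',\qquad\|B'\|\le\eps'.
\end{equation}

\smallskip\noindent\textbf{Step 3: placing the model in $X$.}
Let $U_k$ and $V_k$ be given by Lemma \ref{avoid} for $D$ and $\mathcal R=\{T_0-T,\,T_1-T,\,\Pi\}$. Define
\[W_k(x,y)=Jx+U_ky,\qquad\widetilde W_k\xi=(J^{-1}\Pi\xi,V_k\xi)\]
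for $(x,y)\in\ell_p^m\oplus\ell_p^n$ and $\xi\in X$. Since $\Pi U_k\to0$ and $V_k\Pi\to0$, we have $\widetilde W_kW_k\to I$. For large $k$ put $W_k'=(\widetilde W_kW_k)^{-1}\widetilde W_k$. Then
\[W_k'W_k=I,\qquad W_k'-\widetilde W_k\to0.\]

Fix any $\mu\in\Sigma$, and put $T_2=T_1(I-\Pi)+\mu\Pi$ and $N=\mu I\oplus D$. Then $\sigma(T_2)\subset\Sigma_\delta$ and $\sigma(N)\subset\Sigma$. We have $T_2J=\mu J$ and
\[T_2U_k-U_kD=T_1U_k-U_kD+(\mu-T_1)\Pi U_k\to0.\]
Thus $E_k=T_2W_k-W_kN\to0$. The operator $Y_k=T_2-E_kW_k'$ satisfies $Y_kW_k=W_kN$. By (F4), $\sigma(Y_k)\subset\Sigma_\delta$ for large $k$. Define
\[Z_k=Y_k+W_k(B-N)W_k',\]
which is a finite rank perturbation of $T_0$. For $z\notin\Sigma_\delta$,
\begin{equation}\label{factor}
z-Z_k=(z-Y_k)\big(I-W_k(z-N)^{-1}(B-N)W_k'\big).
\end{equation}
The first factor is invertible. Recall that $I-PQ$ is invertible if and only if $I-QP$ is. Since $W_k'W_k=I$, the second factor is invertible if and only if
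\[I-(z-N)^{-1}(B-N)=(z-N)^{-1}(z-B)\]
is invertible, and this holds by \eqref{model}. So $F=Z_k-T_0$ satisfies (i) for all large $k$.

\smallskip\noindent\textbf{Step 4: the size of the perturbation.}
By \eqref{model},
\[W_k(B-N)\widetilde W_k=(T_1-\mu)\Pi+\rho U_kSV_k+W_kB'\widetilde W_k.\]
The first term on the right equals $T_1-T_2$, and the last has norm at most $\eps$. Consequently
\begin{equation}\label{shape}
Z_k-T_0=\rho U_kSV_k+F_k',\qquad\limsup_k\|F_k'\|\le2\eps.
\end{equation}
This gives (ii) for large $k$. For $d(z)\ge\rho$ we have $\|(z-D)^{-1}\|\le1/d(z)$ and
\[(z-T_0)^{-1}U_k=U_k(z-D)^{-1}+(z-T_0)^{-1}(T_0U_k-U_kD)(z-D)^{-1}.\]
Together with \eqref{shape}, this yields
\[d(z)\|(z-T_0)^{-1}(Z_k-T_0)\|\le2C\rho\Big(1+\frac{\Theta}{\rho}\|T_0U_k-U_kD\|\Big)+\Theta\|F_k'\|.\]
The right side does not depend on $z$ and is at most $3C\rho$ for large $k$. This proves (iii).

\smallskip\noindent\textbf{The left case.}
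Now $J^{-1}\Pi T_2=\mu J^{-1}\Pi$ and $V_kT_2-DV_k\to0$, so $E_k=W_k'T_2-NW_k'\to0$. Put $Y_k=T_2-W_kE_k$, so that $W_k'Y_k=NW_k'$, and define $Z_k$ as before. The identity \eqref{factor} is replaced by
\[z-Z_k=\big(I-W_k(B-N)(z-N)^{-1}W_k'\big)(z-Y_k),\]
and \eqref{shape} is unchanged. For (iii) use
\[V_k(z-T_0)^{-1}=(z-D)^{-1}V_k+(z-D)^{-1}(V_kT_0-DV_k)(z-T_0)^{-1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Put $\rho_k=2^{-k}\rho$ and $T^{(0)}=T$. Proposition \ref{step} gives, inductively, finite rank operators $F_k$ such that $T^{(k+1)}=T^{(k)}+F_k$ has spectrum in $\Sigma_{\rho_{k+1}}$ and $\|F_k\|\le3C\rho_k$. Then $K=\sum_{k\ge0}F_k$ is approximable and $\|K\|\le6C\rho$.

Fix $z\notin\Sigma$ and choose $j$ with $12C\rho_j\le d(z)$. In the right case, put $a_k=(z-T^{(k)})^{-1}F_k$ for $k\ge j$. Assertion (iii) gives $\sum_{k\ge j}\|a_k\|\le1/2$, and
\[z-T^{(k+1)}=(z-T^{(k)})(I-a_k).\]
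The products $(I-a_j)\cdots(I-a_k)$ converge to an operator $G$ with $\|G-I\|\le e^{1/2}-1<1$. Hence $z-T-K=(z-T^{(j)})G$ is invertible. In the left case the factors are multiplied in the opposite order. Thus $\sigma(T+K)\subset\Sigma$, and the reverse inclusion is part of (F1).
\end{proof}

Reservoirs pass from an adjoint to the operator itself, changing sides.

\begin{lemma}\label{dual}
If $T^*$ has a right $(p,C)$-reservoir, then $T$ has a left $(p',2C)$-reservoir, where $1/p+1/p'=1$.
\end{lemma}

\begin{proof}
Let $U:\ell_p^n\to X^*$ and $V:X^*\to\ell_p^n$ correspond to $D$ and $\eps$. The operator $V_0=U^*|_X:X\to\ell_{p'}^n$ satisfies $\|V_0\|\le1$ and $\|V_0T-DV_0\|\le\eps$. Apply the principle of local reflexivity to the ranges of $V^*:\ell_{p'}^n\to X^{**}$ and $U$. It gives $U_0:\ell_{p'}^n\to X$ with $\|U_0\|\le2C$ and $V_0U_0=U^*V^*=I$. Since $\eps$ is arbitrary, the pairs $(U_0/(2C),\,2CV_0)$ form the required reservoir.
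\end{proof}

\section{Deduction of the main results}\label{deduction}

We assume for now the following three propositions, which are proved in Part 2.

\begin{proposition}\label{cotype}
If $X$ has no finite cotype, every Riesz operator on $X$ has a right $(\infty,2)$-reservoir.
\end{proposition}

\begin{proposition}\label{kconvex}
If $X$ is $K$-convex, there is $C$ such that every Riesz operator on $X$ has a right $(2,C)$-reservoir.
\end{proposition}

\begin{proposition}\label{lone}
If $X$ is an $\mathscr L_1$-space, there is $C$ such that every operator on $X$ has a right $(1,C)$-reservoir.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
If $r(T)=0$, take $K=0$. Otherwise we apply Theorem \ref{crit} with $\rho=2r(T)$. The reservoir comes from Proposition \ref{cotype} in case (a) and from Proposition \ref{kconvex} in case (c). In case (b), apply Proposition \ref{cotype} to the Riesz operator $T^*$. Lemma \ref{dual} then gives a left $(1,4)$-reservoir for $T$.

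In each case we obtain an approximable $K_0$ with $\sigma(T+K_0)=\{0\}$ and $\|K_0\|\le12C\,r(T)$, where $C\le4$ in cases (a) and (b). Put $Q=T+K_0$ and $K=-K_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ap}]
The real space underlying $X$ has the approximation property, and its dual is isometric to the real space underlying $X^*$. Cotype and $K$-convexity depend only on the underlying real space. By Theorem \ref{cc}, $X$ therefore satisfies one of (a), (b), (c), and the first assertion follows.

Suppose that the image of $T$ in $\Cal(X)$ has spectrum $\{\mu_1,\dots,\mu_m\}$. The complement of this set is connected, so the set equals $\sw(T)$, and $\sigma(T)$ is countable by (F2). Hence $\sigma(T)$ splits into $m$ spectral sets, each containing one $\mu_i$. The corresponding spectral subspaces $X_i$ are infinite-dimensional and complemented, so they have the approximation property. Apply the first assertion to each Riesz operator $T|_{X_i}-\mu_i$ and take the direct sum.
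\end{proof}

\begin{proof}[Proof of Theorem \ref{stampfli}]
If $X$ is an $\mathscr L_1$-space, $T$ has a reservoir by Proposition \ref{lone}. If $X$ is an $\mathscr L_\infty$-space, then $X^*$ is an $\mathscr L_1$-space \cite{LR}, and we combine Proposition \ref{lone} with Lemma \ref{dual}. In both cases the constant depends only on $X$. Let $t=\max_{z\in\sigma(T)}\dist(z,\sw(T))$. If $t=0$, take $K=0$. Otherwise apply Theorem \ref{crit} with $\rho=2t$.
\end{proof}

\part{Reservoirs from the geometry of the space}

\section{Reservoirs for Riesz operators}

\begin{proof}[Proof of Proposition \ref{cotype}]
Fix a Riesz operator $T$, an integer $n$, and $\eps>0$. Let $\widehat X$ be an ultrapower of $X$ over a free ultrafilter on $\mathbb N$, and let $\widehat T$ be the operator induced by $T$. Since $X$ contains the spaces $\ell_\infty^m$ uniformly, there is a bounded operator $A:c_0\to\widehat X$ with $\|Ae_i\|\ge1$ for all $i$.

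Let $Q_m$ be the projection of $c_0$ onto the coordinates beyond $m$. For $R:c_0\to\widehat X$ put
\[\nu(R)=\lim_m\|RQ_m\|=\inf_m\|RQ_m\|.\]
This seminorm is dominated by the operator norm and vanishes on compact operators, and $\nu(A)\ge1$. An ultrapower of a compact operator is compact. Hence
\[\nu(\widehat T^kA)\le\|A\|\dist(T^k,\KK(X)),\]
and $\nu(\widehat T^kA)^{1/k}\to0$ because $T$ is a Riesz operator. It follows that, for some $k\ge0$,
\[\nu(\widehat T^{k+1}A)<\eps\,\nu(\widehat T^kA),\]
since otherwise $\nu(\widehat T^kA)\ge\eps^k$ for all $k$. In particular $\nu(\widehat T^kA)>0$. Let $R$ be the positive multiple of $\widehat T^kA$ with $\nu(R)=4/5$. Then $\nu(\widehat TR)<\eps$.

Choose $m$ with $\|RQ_m\|<1$ and $\|\widehat TRQ_m\|<\eps$. Since $\|RQ_l\|\ge4/5$ for every $l$, there are disjointly and finitely supported vectors $y_1,\dots,y_n$ in the unit ball of $Q_mc_0$ with $\|Ry_i\|>3/4$. The operator $\widehat U:\ell_\infty^n\to\widehat X$ given by $\widehat Ue_i=Ry_i$ satisfies
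\[\|\widehat U\|<1,\qquad\min_i\|\widehat Ue_i\|>\tfrac34,\qquad\|\widehat T\widehat U\|<\eps.\]
Its domain is finite-dimensional, so $\widehat U$ is an ultraproduct of operators from $\ell_\infty^n$ to $X$. One of these, say $U$, satisfies the same three inequalities with $T$ in place of $\widehat T$.

Let $a\in\ell_\infty^n$ and choose $j$ with $|a_j|=\|a\|$. The vector $2a_je_j-a$ has the same norm as $a$, so
\[\|Ua\|\ge2|a_j|\,\|Ue_j\|-\|U(2a_je_j-a)\|\ge\tfrac12\|a\|.\]
By the Hahn--Banach theorem, applied to each coordinate, the inverse of $U$ extends to an operator $V:X\to\ell_\infty^n$ with $\|V\|\le2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kconvex}]
By (F1), a Riesz operator $T$ is not semi-Fredholm. Hence, for every $\eps>0$, there is an infinite-dimensional subspace $Y$ with $\|T|_Y\|\le\eps$ (see \cite[Proposition 2.c.4]{LT1}). Theorem \ref{euclid} in the Appendix gives $U:\ell_2^n\to Y$ and $V:X\to\ell_2^n$ with $VU=I$, $\|U\|\le1$ and $\|V\|\le C$, where $C$ depends only on $X$. Clearly $\|TU\|\le\eps$.
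\end{proof}

\section{Reservoirs in $\mathscr L_1$-spaces}

In this section $X$ is an $\mathscr L_1$-space, and we prove Proposition \ref{lone}. The bidual $X^{**}$ is isomorphic to a complemented subspace of some $L=L_1(\Omega,\tau)$ \cite{LP,LR}. Passing to an equivalent norm only changes the constant of a reservoir. We may therefore assume that $X\subset L$ isometrically and that there is a bounded linear extension operator $e:X^*\to L^*$. Then $X^*$ is isomorphic to a complemented subspace of $L^*$. So $X^*$ is injective, with some extension constant $\kappa$.

For a bounded set $A\subset L$ put
\[\omega(A)=\inf_{0\le g\in L}\ \sup_{x\in A}\big\|(|x|-g)^+\big\|.\]
The function $\omega$ is monotone, subadditive and absolutely homogeneous. It is at most $1$ on the unit ball and vanishes on relatively weakly compact sets. The first lemma is a variant of a result of Weis \cite{Wei} on approximation by weakly compact operators.

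\begin{lemma}\label{small}
Put $c=1/(\kappa\|e\|)$. If $G\in\LL(X)$ and $\omega(GB_X)<c$, then $I+G$ is Fredholm.
\end{lemma}

\begin{proof}
Choose $t<c$ and $g\ge0$ with $GB_X\subset\{x:|x|\le g\}+tB_L$. On the $\sigma$-finite support of $g$, each functional $ef$ is represented by a bounded function. Define $j:X^*\to L$ by $jf=g\cdot ef$. Then
\[\|G^*f\|\le\|jf\|+t\|e\|\,\|f\|\qquad(f\in X^*).\]
So $(jf,\,t\|e\|f)\mapsto G^*f$ is a contraction from a subspace of $L\oplus_1X^*$ into $X^*$. Extending it by injectivity, we obtain $G^*=R_1j+R_2$ with $\|R_2\|\le\kappa t\|e\|<1$.

The operator $j$ factors through the inclusion $L_\infty(g\,d\tau)\to L_1(g\,d\tau)$. Thus it is absolutely summing, and hence strictly singular. So $I+G^*$ is a strictly singular perturbation of an invertible operator. It is therefore Fredholm, and so is $I+G$.
\end{proof}

\begin{lemma}\label{disjoint}
Let $T\in\LL(X)$, $\mu\in\partial\sw(T)$ and $\eps>0$. There are unit vectors $x_j\in X$ and pairwise disjoint measurable sets $\Omega_j$ such that
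\[\int_{\Omega_j}|x_j|\,d\tau\to1\qquad\text{and}\qquad\|(\mu-T)x_j\|\le2\eps.\]
\end{lemma}

\begin{proof}
Choose $z\notin\sw(T)$ with $(1+1/c)|\mu-z|<\eps$. Choose a Fredholm operator $G$ with $(z-T)G=I+F$, where $F$ has finite rank. By (F1), the operator
\[(\mu-T)G=I+F+(\mu-z)G\]
is not Fredholm. Lemma \ref{small} gives $|\mu-z|\,\omega(GB_X)\ge c$. For the set $A=GB_X/\omega(GB_X)$, we conclude that
\begin{equation}\label{setA}
\omega(A)=1,\qquad\omega\big((\mu-T)A\big)\le\frac1{\omega(GB_X)}+|\mu-z|<\eps.
\end{equation}

Choose inductively $y_k\in A$ with $\|(|y_k|-g_k)^+\|>3/4$, where $g_k=k\sum_{i<k}|y_i|$. The functions $g_k$ increase to infinity on the union of the supports of the $y_i$. By the subsequence splitting lemma (see \cite[Section 5.2]{AK}), we may pass to a subsequence, keeping the corresponding $g_k$, so that
\[y_k=v_k+w_k.\]
Here the $v_k$ are restrictions of the $y_k$ to pairwise disjoint sets, and $(w_k)$ converges weakly. For every $h\ge0$ in $L$,
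\[\|(|w_k|-g_k)^+\|\le\|(|w_k|-h)^+\|+\|(h-g_k)^+\|.\]
Since $\omega(\{w_k\}_k)=0$, the first term is uniformly small for a suitable $h$ supported on the union of the supports of the $y_i$. For this $h$ the second term tends to zero. It follows that $\liminf_k\|v_k\|\ge3/4$.

By \eqref{setA}, we can also write $(\mu-T)y_k=w_k'+u_k$, with $\|u_k\|<\eps$ and $(w_k')$ order bounded. Passing to a further subsequence, we assume that $(w_k')$ converges weakly.

By Mazur's theorem, some successive convex combinations of the pairs $(w_{2k}-w_{2k+1},\,w'_{2k}-w'_{2k+1})$ tend to zero in norm. Let $x_j'\in X$ and $v_j'\in L$ be the same convex combinations of the vectors $y_{2k}-y_{2k+1}$ and $v_{2k}-v_{2k+1}$, respectively. The $v_j'$ have pairwise disjoint supports $\Omega_j$, and
\[\|x_j'-v_j'\|\to0,\qquad\liminf_j\|v_j'\|\ge\tfrac32,\qquad\limsup_j\|(\mu-T)x_j'\|\le2\eps.\]
Discard finitely many terms and put $x_j=x_j'/\|x_j'\|$.
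\end{proof}

\begin{proof}[Proof of Proposition \ref{lone}]
Let $D$ have diagonal entries $\mu_1,\dots,\mu_n\in\partial\sw(T)$. The integrals of a fixed integrable function over a sequence of disjoint sets tend to zero. So Lemma \ref{disjoint} lets us choose, successively, unit vectors $x_i\in X$ and sets $\Omega_i$ with
\[\|(\mu_i-T)x_i\|\le2\eps,\qquad\int_{\Omega_i}|x_i|>\tfrac78,\qquad\int_{\Omega_i}|x_l|<2^{-i-3}\quad(l<i).\]
The sets $\Omega_i'=\Omega_i\setminus\bigcup_{l>i}\Omega_l$ are pairwise disjoint, and $\int_{\Omega_i'}|x_i|>3/4$. Define $U:\ell_1^n\to X$ and $V_0:X\to\ell_1^n$ by
\[Ue_i=x_i,\qquad V_0x=\Big(\int_{\Omega_i'}x\,\overline{\operatorname{sgn}x_i}\,d\tau\Big)_{i=1}^n.\]
Both are contractions, and $\|TU-UD\|\le2\eps$. The vector $V_0Ue_i$ has norm at most $1$, and its $i$-th coordinate exceeds $3/4$. Hence $\|V_0U-I\|\le1/2$. Therefore $V=(V_0U)^{-1}V_0$ satisfies $VU=I$ and $\|V\|\le2$.
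\end{proof}

\part*{Appendix}

\section{Euclidean subspaces of complex $K$-convex spaces}

We used the complex form of a theorem of Figiel and Tomczak-Jaegermann \cite{FT} (see also \cite{Pi82}). For completeness, we deduce it from the following consequence of the real form. If $X$ is a real $K$-convex space, there is $C_0\ge1$ such that, for every $N$, every subspace of sufficiently large dimension contains an $N$-dimensional subspace that is the range of a projection on $X$ of norm at most $C_0$.

\begin{theorem}\label{euclid}
Let $X$ be a complex $K$-convex space. There is $C$ such that, for every infinite-dimensional subspace $Y$ and every $n$, there are $U:\ell_2^n\to Y$ and $V:X\to\ell_2^n$ with $VU=I$, $\|U\|\le1$ and $\|V\|\le C$.
\end{theorem}

\begin{proof}
Take $C_0$ for the underlying real space, and fix $N\ge8C_0n$. By Dvoretzky's theorem, $Y$ contains complex subspaces $H$ of arbitrarily large finite dimension with a Hilbert norm satisfying $\|h\|\le|h|\le2\|h\|$. If $\dim H$ is large, there is a real linear projection $P$ on $X$, with $\|P\|\le C_0$, whose range is a subspace of $H$ of real dimension $N$.

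The map $Qx=\frac12(Px-iP(ix))$ is complex linear from $X$ to $H$. It has rank at most $N$, and $|Qx|\le2C_0\|x\|$. The real trace of $Q|_H$ is $N$, so its complex trace has real part $N/2$. Hence the singular values of $Q|_H$ have sum at least $N/2$. At most $N$ of them are nonzero and each is at most $2C_0$. So at least $N/(8C_0)\ge n$ of them are at least $1/4$.

Let $U$ send the basis of $\ell_2^n$ to $n$ corresponding orthonormal singular vectors. Then $\|U\|\le1$, and $QU$ has a left inverse $R:(H,|\cdot|)\to\ell_2^n$ with $\|R\|\le4$. Take $V=RQ$ and $C=8C_0$.
\end{proof}

\end{document}
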